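\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\bn}{\boldsymbol\nabla}
\newcommand{\Gr}{\mathrm{Gr}}

\title[Classification of polynomial Saito structures]
{Classification of polynomial Saito structures and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every well-generated finite complex reflection group determines a polynomial Saito structure without metric. We prove a converse. With finitely many exceptions, counted over all dimensions, every polynomial Saito structure with positive weights and irreducible discriminant arises in this way. When the analytic spectrum is normal we obtain the complete list. It consists of the types $A$, $D$, $E$, $G(3,3,n)$, $G_{33}$, $G_{34}$ and exactly four further structures, which belong to no finite group.
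\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius structures and Coxeter groups}
The orbit space of a finite Coxeter group carries a polynomial Frobenius structure \cite{Saito,Dubrovin}. Dubrovin conjectured, and Hertling proved \cite[Theorem 5.25]{Hertling}, that every generically semisimple polynomial Frobenius structure with positive weights is a product of these. The metric is essential in that proof. For example, it forces the tangent algebras to be Gorenstein.

\subsection{Saito structures and duality groups}
Dropping the metric leads to Sabbah's notion of a Saito structure \cite{Sabbah}. A duality group is an irreducible finite complex reflection group of rank $n$ generated by $n$ reflections. Kato, Mano and Sekiguchi \cite{KaMaSe} found a polynomial Saito structure on the orbit space of each duality group. They also built three-dimensional algebraic examples from the sixth Painlev\'e equation, as a first step towards a classification.

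Konishi, Minabe and Shiraishi \cite{KoMiSh} characterized the structure of a duality group by almost duality: its dual connection comes from the trivial connection on the reflection representation. They call it the \emph{natural} Saito structure. Arsie and Lorenzoni \cite{AL1,AL2} showed that it moves in a one-parameter family of polynomial structures when the discriminant has two components.

\subsection{Aim and results of the paper}
We ask what remains of Hertling's theorem without the metric. Call a Saito structure $(\nabla,*,E)$ on $M=\C^n$ \emph{positive} if the coordinates $t^1,\dots,t^n$ are flat, the structure constants are polynomials, the unit is $e=\partial_{t^1}$, and $E=\sum w_jt^j\partial_{t^j}$ with positive rational weights $w_j$. Its \emph{discriminant} is $\Delta=\det(E*)$.

\begin{theorem}\label{thmA}
Up to isomorphism, and counting all dimensions together, there are only finitely many positive Saito structures with irreducible discriminant that are not natural Saito structures of duality groups.

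In particular, for all sufficiently large $n$, the only $n$-dimensional positive Saito structures with irreducible discriminant are those of $A_n$ and $G(m,m,n)$, $m\ge2$.
\end{theorem}

The \emph{analytic spectrum} $L$ is the spectrum of the ring of polynomial vector fields under $*$. For an irreducible Coxeter group, $L$ is normal exactly in the types $A$, $D$, $E$. In the normal case we determine all the exceptions.

\begin{theorem}\label{thmB}
The positive Saito structures whose analytic spectrum is connected and normal are the natural Saito structures of
\[
A_n,\quad D_n,\quad E_6,\quad E_7,\quad E_8,\quad G(3,3,n),\quad G_{33},\quad G_{34},
\]
and four further structures with the following weights:
\[
\begin{array}{ll}
X_4:\ \frac13(3,1,1,1), & X_6:\ \frac16(6,4,3,3,1,1),\\[3pt]
X_5:\ \frac16(6,1,1,1,1),\qquad & X_7:\ \frac1{12}(12,9,7,6,4,3,1).
\end{array}
\]
\end{theorem}

The structures $X_4$, $X_6$, $X_7$ belong to the complex crystallographic reflection groups with linear parts $G(3,3,3)$, $G_{33}$, $G_{34}$.

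The proof of Theorem \ref{thmA} gives no explicit bound on the number of exceptions. Structures with reducible discriminant are not classified here. For them the finiteness statement fails, because of the families in \cite{AL2}.

The main idea is to replace the missing metric by a Hermitian one. After the preliminaries in \S\ref{sec:prelim}, we show in \S\ref{sec:unitary} that suitable dual connections are unitary. In \S\ref{sec:strata} we deduce that the weights of a structure interlace with those of its transversal slices. In \S\ref{sec:geom} we uniformize the structures all of whose slices come from finite groups. Theorem \ref{thmA} is proved in \S\ref{sec:A}. The exceptional structures are constructed in \S\ref{sec:ex}, and Theorem \ref{thmB} is proved in \S\ref{sec:B}. Two technical arguments are deferred to the appendices.

\subsection{Relationship to earlier work}
Section \ref{sec:geom} follows the treatment of Dunkl connections by Couwenberg, Heckman and Looijenga \cite{CHL}. The step from rigidity to Hodge theory is Simpson's \cite{Si2}. Lam, Landesman and Litt \cite{LLL} used it, with middle convolution, to relate finite braid orbits in rank two to reflection groups. Interlacing of unitary eigenvalues is used as in \cite{BH}. Lemma \ref{variance} extends Hertling's variance formula \cite[Chapter 14]{Hertling}. The use of singularities with cyclic symmetry to realize complex reflection groups goes back to Goryunov \cite{Goryunov}.

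\subsection{Conventions}
We write $\ee(x)=\exp(2\pi ix)$. A \emph{line} in $M$ always means a line parallel to $e$, with coordinate $z=t^1$. Groups are named as in \cite{ST}.

\section{Positive Saito structures}\label{sec:prelim}
This section fixes notation and describes the monodromy of the dual connections.

\subsection{Weights and spectral numbers}
In a Saito structure, $\nabla$ is flat and torsion free, and $*$ is commutative and associative with flat unit $e$. The tensor $\nabla*$ is symmetric in its three arguments, $\mathrm{Lie}_E(*)=*$, and $W=\nabla E$ is flat. Put $U=E*$. For a positive structure, $U-t^1$ does not depend on $t^1$, so $\Delta$ is monic of degree $n$ in $t^1$. Let $\Lambda:M\to\C^n$ be the map given by the coefficients of the characteristic polynomial of $U$.

All structures below are positive and generically semisimple. The second condition is automatic in both theorems. Near a semisimple point the eigenvalues $u_i$ of $U$ are coordinates, and the $\partial_{u_i}$ are the primitive idempotents. In this frame the axioms give, for distinct $i,j,k$,
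\begin{equation}\label{christoffel}
\Gamma^i_{jk}=0,\quad \Gamma^i_{jj}=-\Gamma^i_{ij},\quad \sum_l\Gamma^i_{il}=0,\quad W^i_j=(u_i-u_j)\Gamma^i_{ij}.
\end{equation}
So the functions $W^i_j(u)$ determine the structure locally. They also determine it globally, because a local isomorphism is affine in flat coordinates.

The ring $T$ of polynomial vector fields is reduced. It is graded by $\deg t^j=w_j$ and $\deg\partial_{t^j}=1-w_j$. Characteristic polynomials show that $T$ vanishes in negative degrees and that elements of degree $0$ have constant eigenvalues. Call $M$ \emph{connected} if $0$ and $e$ are the only idempotents of $T$. Equivalently, after reordering,
\[
1=w_1>w_2\ge\dots\ge w_n>0 .
\]
This holds if $\Delta$ is irreducible, or if the algebra $T_0M$ is local. Put $\bar w=\frac1n\sum w_j$ and define the \emph{spectral numbers} $\alpha_j=\frac12+\bar w-w_j$. Then
\begin{equation}\label{width}
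-\tfrac12<\alpha_1<\alpha_2\le\dots\le\alpha_n<\alpha_1+1,\qquad \sum\alpha_j=\tfrac n2 .
\end{equation}
A multiset with a given sum, contained in an interval of length less than $1$, is determined by its image modulo $\Z$. We shall use this for the $\alpha_j$.

\subsection{The dual connections}
For every $r$, the connection
\[
\bn_XY=\nabla_XY+(r-W)U^{-1}(X*Y)
\]
on $M_0=M\setminus\{\Delta=0\}$ is flat and torsion free, and $\bn E=r\,\mathrm{Id}$. Together with $*$ and $e$ it determines $\nabla$ \cite[\S3]{KoMiSh}.

Let $P_i$ be the projector onto $\partial_{u_i}$. Then $\bn=\nabla+(r-W)\sum P_i\,du_i/u_i$. So $r-W^i_i$ is a residue of the closed form $\mathrm{tr}(\bn-\nabla)$. It is also invariant under $e$, hence locally constant. Call $M$ \emph{balanced} if $W^i_i=\bar w$ for all $i$. This holds if $\Delta$ is irreducible.

Let $M$ be connected and balanced. For $0<\mu<1$ take $r=\bar w-\mu$, and let $\LL_\mu$ be the local system of $\bn$-flat vector fields. Put
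\[
a_j=w_j-r=\mu+\tfrac12-\alpha_j .
\]
On a line, $\LL_\mu$ is the solution sheaf of
\begin{equation}\label{okubo}
dY/dz=(W-r)U^{-1}Y .
\end{equation}
There are no resonances at infinity or at a simple zero of $\Delta$. This gives the following descriptions.
\begin{itemize}
\item[(L1)] At $z=\infty$ there is a fundamental matrix $(1+O(1/z))z^{W-r}$. Its columns $Y_j$ have monodromy $\ee(a_j)$.
\item[(L2)] Near a point where a single eigenvalue $u$ vanishes, there is a holomorphic frame $y_1,\dots,y_n$ such that $u^\mu y_1,y_2,\dots,y_n$ are flat. The fields $y_2,\dots,y_n$ are tangent to $\{u=0\}$.
\end{itemize}

\subsection{Cartan matrices}
A \emph{distinguished system} is a line meeting $\{\Delta=0\}$ in $n$ distinct points, together with $n$ paths from a base point to these points, disjoint away from the base point. The corresponding loops generate $\pi_1(M_0)$, because $\Delta$ is monic. They act on $\LL_\mu$ by reflections $s_i=1-v_i\otimes\check v_i$ with eigenvalue $\ee(\mu)$. The matrix $A_{ij}=\check v_i(v_j)$ is defined up to conjugation by diagonal matrices.

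For $I\subset\{1,\dots,n\}$ let $c_I$ be the ordered product of the $s_i$ with $i\in I$, and let $c=s_1\cdots s_n$. Let $A_I$ be the principal submatrix and $N_I$ its strictly upper triangular part. Then
\begin{equation}\label{charpoly}
\begin{gathered}
\det(x-c_I)=(x-1)^{n-|I|}\chi_I(x),\\
\chi_I(x)=\det\big(A_I+(x-1)(1+N_I)\big).
\end{gathered}
\end{equation}
In particular $\chi_I(1)=\det A_I$.

\begin{lemma}[cf.\ \cite{LS}]\label{minors}
Up to conjugacy, only finitely many irreducible $n$-tuples of reflections of $\C^n$ have given principal minors $\det A_I$.
\end{lemma}
\begin{proof}
The cyclic products $A_{i_1i_2}\cdots A_{i_ki_1}$ generate the ring of invariants of diagonal conjugation. This ring contains the traces of all words in the $s_i$. A shortest nonzero cyclic product equals a principal minor up to sign. So the principal minors have no common zero in the spectrum of this graded ring except the vertex. Hence the ring is finite over the subring they generate.
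\end{proof}

\section{Unitarity}\label{sec:unitary}
The \emph{window} of $M$ is the interval $\alpha_n-\frac12<\mu<\alpha_1+\frac12$. It has length $w_n>0$, and it is the range in which all $a_j$ lie in $(0,1)$.

\begin{proposition}\label{unitary}
If $\Delta$ is irreducible and $\mu$ is a rational number in the window, then $\LL_\mu$ is irreducible and unitary.
\end{proposition}
\begin{proof}
By (L1), $1-c$ is invertible. So the $v_i$ form a basis, and so do the $\check v_i$. An invariant subspace either contains $v_i$ or lies in $\ker\check v_i$. All the $s_i$ are conjugate, so $\LL_\mu$ is irreducible.

Let $\mathcal R$ be the set of isomorphism classes of irreducible local systems of rank $n$ on $M_0$ whose monodromy around $\Delta$ is a reflection with eigenvalue $\ee(\mu)$.

\emph{Step 1: every member of $\mathcal R$ has quasi-unipotent monodromy along every meromorphic arc in $M_0$.} Choose $h$ with all $hw_j\in\Z$ and pull back by $t^j=x_j^{hw_j}$. The loop given by the $\C^*$-action is central, and the determinant has finite order. So this loop acts by a root of unity. Hence the pull-back has finite monodromy at the generic point of each boundary divisor in $\mathbb P^n$. By Kashiwara's theorem \cite{Kashiwara}, quasi-unipotence outside codimension two in a manifold implies quasi-unipotence along every disc.

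\emph{Step 2: $\mathcal R$ is countable.} The map $\Lambda$ is a finite covering over a Zariski open set. So we can move a generic line until $c_I$ is represented by a small circle and the punctures are $\epsilon b_i$ for $i\in I$ and $b_j$ for $j\notin I$, with $b$ generic and $z$ suitably translated. After a substitution $\epsilon=\tau^N$, this family of lines is meromorphic at $\tau=0$.

The arcs $(\tau,z)=(\sigma^3,\sigma)$ and $(\sigma^3,\sigma^2)$ have commuting monodromies whose ratio is $c_I$. So $c_I$ is quasi-unipotent. By \eqref{charpoly} all principal minors are algebraic numbers, and Lemma \ref{minors} applies.

\emph{Step 3: $\LL_\mu$ underlies a polarized complex variation of Hodge structure.} It carries a tame pure imaginary harmonic metric, unique up to a scalar \cite{Mochizuki}. By Step 1 the Higgs field $\theta$ has nilpotent residues. For $|\lambda|=1$, replacing $\theta$ by $\lambda\theta$ gives another irreducible harmonic bundle of this kind. Its local monodromy around $\Delta$ is unchanged \cite{Si1}. We obtain a continuous family in $\mathcal R$, which is constant by Step 2. So $\theta$ is conjugate to $\lambda\theta$ by a unitary automorphism. For $\lambda$ of infinite order, its eigenbundles give the Hodge decomposition, as in \cite[\S4]{Si2}.

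\emph{Step 4: there is only one Hodge type.} On a generic line all local monodromies are finite, so the variation extends across each puncture after a local cyclic cover. Along the smooth part of $\{\Delta=0\}$, the nontrivial eigenline of the reflection has a pure Hodge type. This type is constant, because $\Delta$ is irreducible.

Let $\mathcal V$ be $\LL_\mu$ or its dual. By (L2), the sections of bounded norm form the bundle $U\cdot TM$ in the first case and $T^*M$ in the second. By (L1), the frames $z^{a_j-1}U\partial_{t^j}$ and $z^{-a_j}dt^j$ tend to flat frames at infinity. Since $0<a_j<1$, every nonzero polynomial section of either bundle has norm tending to infinity. The same holds for their exterior powers.

Let $F$ be the smallest nonzero step of the Hodge filtration of $\mathcal V$. Suppose that the eigenlines do not lie in $F$. Then near each finite puncture $F$ has a single-valued frame whose determinant has norm bounded above and below. So $F$ extends to an algebraic subbundle of the bundle of bounded sections. Let $\sigma$ be a polynomial generator of $\det F$. As $F$ has semipositive curvature, $\log\|\sigma\|$ is superharmonic. It is bounded near the finite punctures and tends to $+\infty$ at infinity. This contradicts the minimum principle.

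So the eigenline has the highest Hodge type both in $\LL_\mu$ and in its dual. Hence the highest and lowest types coincide.
\end{proof}

\begin{definition}
A connected balanced structure is \emph{admissible} if $\LL_\mu$ is unitary for some $\mu$ in its window.
\end{definition}

\begin{lemma}\label{maxprinciple}
Let $M$ be admissible, with $\mu$ as in the definition. If $\C Y_1$ is invariant under the monodromy on a line $\ell$, then $\ell$ is the $t^1$-axis.
\end{lemma}
\begin{proof}
The function $\|E\|^2$ is plurisubharmonic on $M_0$. By (L2) it is bounded near $\{\Delta=0\}$ outside codimension two. So it is locally bounded on $M$.

Write $E=\sum p_jY_j$ on $\ell$. The inverse of the matrix in (L1) is $z^{r-W}(1+B/z+\cdots)$, and \eqref{okubo} gives $B_{j1}=(r-w_j)t^j$ for $j\ge2$. Therefore
\[
p_j=z^{-a_j}\big(rt^j+O(1/z)\big)\qquad(j\ge2),
\]
where $r=1-a_1\ne0$. By hypothesis, the orthogonal projection $\sum_{j\ge2}p_jY_j$ of $E$ is single-valued on $\ell\cap M_0$. Its norm is bounded and subharmonic, and tends to $0$ at infinity. So it vanishes, and $t^j=0$ for $j\ge2$.
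\end{proof}

\begin{corollary}\label{finite}
If $M$ is admissible, then $\Lambda$ is finite.
\end{corollary}
\begin{proof}
If $U$ is nilpotent at a point, the monodromy on the line through that point is generated by $c$. So the point is the origin. As $\Lambda$ is weighted homogeneous, it is finite.
\end{proof}

\section{Transversal slices}\label{sec:strata}
We show that admissibility passes to transversal slices, and we compare their spectral numbers.

\subsection{Saito structures on the slices}
The next two statements are proved in Appendix \ref{appA}.

\begin{lemma}\label{graded}
Let $R$ be a polynomial ring with rational weights $1=w_1>w_2\ge\dots\ge w_n>0$, and let $\deg\hbar=1$. Let $\HH$ be a graded free $R[\hbar]$-module. Suppose that $\HH$ carries operators $D_X$, $R$-linear in the vector field $X$, with
\[
D_X(f\omega)=fD_X\omega+\hbar X(f)\omega,\qquad [D_X,D_Y]=\hbar D_{[X,Y]},
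\]
and that $D_{\partial_j}$ has degree $1-w_j$. Suppose that $\omega_1$ has degree $0$ and that $X\mapsto D_X\omega_1$ is an isomorphism onto $\HH/\hbar\HH$. Then $\mathrm{Spec}\,R$ has a positive Saito structure with these weights, such that $\HH\cong T[\hbar]$ and $D_X=\hbar\nabla_X+X*$.
\end{lemma}

\begin{proposition}\label{slices}
Let $M$ be connected and balanced, with $\Lambda$ finite, and let $x\in M$. The germ of $(M,*,E)$ at $x$ is a product of germs $(M',*,E'+ue')$ at $0$, where $u$ is an eigenvalue of $U(x)$. Each $M'$ is a connected balanced positive Saito structure with $\Lambda'$ finite. The endomorphism $U(x)$ is semisimple. The compression of $W$ to each of its eigenspaces is block diagonal, and the block of $M'$ has eigenvalues $\bar w+\frac12-\alpha'_j$.
\end{proposition}

We call the factors $M'$ the \emph{slices} of $M$. A slice is \emph{proper} if $\dim M'<n$.

\subsection{Diagrams}
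Let $M$ be as in Proposition \ref{slices}. Fix a distinguished system and a subset $I$, and let the points indexed by $I$ collide along their paths. As $\Lambda$ is finite, this motion lifts to $M$. It ends at a point where $0$ is an eigenvalue of multiplicity $|I|$, and \eqref{okubo} has a simple pole there. Thus
\begin{equation}\label{chi}
\chi_I(x)=\prod\big(x-\ee(\mu+\tfrac12-\alpha')\big),
\end{equation}
where $\alpha'$ runs over the spectral numbers of the slices with $u=0$. Every slice arises in this way.

Let $I=\{i,j\}$. There may be two slices of dimension one, and then we put $m=2$. Otherwise there is one slice of dimension two. On it $(u_i-u_j)^2$ is a multiple of $(t^2)^m$ with $m\ge3$. In both cases the spectral numbers are $\frac1m$ and $1-\frac1m$. We call $m$ the \emph{label} of $\{i,j\}$. By \eqref{chi},
\begin{equation}\label{pair}
A_{ij}A_{ji}/A_{ii}^2=\cos^2(\pi/m)/\sin^2(\pi\mu).
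\end{equation}
If $m=2$ then $s_i$ and $s_j$ commute, so $A_{ij}=A_{ji}=0$. The \emph{diagram} of the distinguished system has vertices $1,\dots,n$ and an edge for each pair with $m\ge3$.

The diagram is connected. Indeed, let $I$ be a union of components. The block decomposition of $A$ persists under Hurwitz moves. At a generic point of the locus where $U$ has a multiple eigenvalue, exactly two eigenvalues meet. If just one of them belongs to $I$, their label is $2$. So $\sum_{i\in I}\partial_{u_i}$ extends holomorphically outside codimension two, and hence is an idempotent of $T$.

It follows that each connected subset $I$ gives a single slice $M_I$, whose diagram is the induced subgraph on $I$.

Let $K_m$ be the reduced equation of the hypersurface where two eigenvalues meet with label $m$, and let $\nu_m$ be its weighted degree. Up to constants, $\prod_{i<j}(u_i-u_j)^2=\prod K_m^m$ and $\det(\partial u/\partial t)^2=\prod K_m^{m-2}$. Hence
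\begin{equation}\label{degrees}
\sum m\nu_m=n(n-1),\qquad \sum(m-2)\nu_m=2n(1-\bar w).
\end{equation}

\subsection{Interlacing}
\begin{proposition}\label{interlace}
Every slice of an admissible structure is admissible. If the slice has dimension $n-1$, then
\[
\alpha_1<\alpha'_1\le\alpha_2\le\alpha'_2\le\dots\le\alpha'_{n-1}\le\alpha_n .
\]
\end{proposition}
\begin{proof}
Any connected subset is reached by deleting vertices one at a time while keeping the diagram connected. So we may assume $|I|=n-1$. Choose $\mu$ in the window with $\LL_\mu$ unitary.

We have $c=c_Is$, where $s$ is a unitary reflection with eigenvalue $\ee(\mu)$. So the eigenvalues of $c_I$ are $\ee(b_j)$, with
\[
a_1\ge b_1\ge a_2\ge\dots\ge a_n\ge b_n\ge a_1-1,\qquad\sum b_j=(n-1)\mu .
\]
As $1$ is an eigenvalue of $c_I$, we get $b_n=0$. By \eqref{chi} and \eqref{width}, $b_j=\mu+\frac12-\alpha'_j$ for $j<n$. This gives the weak inequalities. It also shows that $\mu$ lies in the window of $M_I$.

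Suppose $b_1=a_1$, and let $c_Iy=\ee(a_1)y$ with $y\ne0$. Then $\langle Y_1,y\rangle=\langle cY_1,c_Iy\rangle=\langle sY_1,y\rangle$. So $s$ fixes $Y_1$ or $y$. In the second case $y\in\C Y_1$, because $\ee(a_1)$ is a simple eigenvalue of $c$. Thus $\C Y_1$ is invariant under $c_I$ and $s$. These generate the monodromy on the line where the points of $I$ have collided. This contradicts Lemma \ref{maxprinciple}.

It remains to prove unitarity for $M_I$. Divide both $A_I$ and the Cartan matrix $A'$ of $M_I$ by $1-\ee(\mu)$. The first becomes a positive definite Gram matrix. By \eqref{chi}, the two have the same principal minors and the same zero entries. The principal minors determine the sum and the product of the two cyclic products around a chordless cycle. So for $A'$ these two products are complex conjugate. Chordless cycles generate all cycles. Hence $A'$ is diagonally conjugate to a Hermitian matrix, which is positive definite by its minors. This matrix defines an invariant Hermitian form.
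\end{proof}

In particular, the spectral numbers of every proper slice lie in $(\alpha_1,\alpha_n]$.

\begin{lemma}\label{diagrams}
Let $M$ be admissible.
\begin{enumerate}
\item An induced subtree of a diagram is the diagram of a finite Coxeter group.
\item Take $\mu=\frac12$. If $n$ and all labels of all diagrams are bounded, there are finitely many possibilities for $A$. If all labels are at most $3$, then $A$ is diagonally conjugate to a Hermitian matrix over $\Z[\zeta_3]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a unitary parameter $\mu$, the Gram matrix of the tree can be given the off-diagonal entries $-\cos(\pi/m)/\sin(\pi\mu)$. The Coxeter matrix is a convex combination of this matrix and the identity, so it is positive definite.

(2) By \eqref{pair}, it is enough to control the two cyclic products $\gamma,\gamma'$ around a chordless cycle. Pass to the slice of that cycle. After exchanging commuting neighbours, some edge $\{i,j\}$ has $j=i+1$. A Hurwitz move replaces $v_j$ by $v_j-A_{ij}v_i$ and $\check v_j$ by $\check v_j-A_{ji}\check v_i$.

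If the cycle has length at least $4$, deleting $i$ now leaves a shorter chordless cycle with products $-\gamma,-\gamma'$. For a triangle $\{i,j,k\}$, the new value of $A_{jk}A_{kj}$ is
\[
A_{jk}A_{kj}+A_{ij}A_{ji}A_{ik}A_{ki}-\gamma-\gamma' .
\]
So the labels determine $\gamma+\gamma'$ and $\gamma\gamma'$. For labels at most $3$ we get $\gamma\gamma'=1$ and $\gamma+\gamma'\in\{1,2\}$. Then $\gamma$ is a sixth root of unity.
\end{proof}

\section{The three geometries}\label{sec:geom}
Call an admissible structure \emph{spherical} if $\alpha_1>0$. Call it \emph{minimal} if it is not spherical but all its proper slices are. In this section $\mu=\frac12$, so $r=\alpha_1$.

\begin{proposition}\label{geom}
Let $M$ be admissible.
\begin{enumerate}
\item If $\alpha_1>0$, then $M$ is the natural Saito structure of a duality group generated by reflections of order $2$.
\item If $\alpha_1=0$, then $M$ is minimal and $(M\setminus0)/\C^*=\C^{n-1}/\Gamma$. Here $\Gamma$ is a crystallographic group, and the loops of a distinguished system give $n$ reflections of order $2$ that generate it.
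\item If $\alpha_1<0$ and $M$ is minimal, then the projectivized monodromy group of $\LL_{1/2}$ is conjugate to a cocompact lattice in $PU(n-1,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. In all three cases the proper slices are spherical, so they have the form $V'/G'$. Thus $M\setminus0$ is an orbifold with order $2$ along $\{\Delta=0\}$. In the coordinate $\sqrt u$, the flat frame of (L2) is a holomorphic frame. So $\bn$ is holomorphic on the orbifold charts outside codimension two, and hence everywhere.

The field $E$ has no zero on these charts, and $X=(M\setminus0)/\C^*$ is a compact K\"ahler orbifold. Its anticanonical class is $\sum w_j-\frac n2=n\alpha_1$ times an ample class. Let $V$ be a fibre of $\LL_{1/2}$. If $r\ne0$, then $E/r$, written in a flat frame, is a developing map to $V\setminus0$. So $X$ has a flat projective structure. If $r=0$, then $E$ is parallel and $TX$ is flat.

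(1) By the orbifold versions of the theorems of Yau and Myers, $\pi_1^{\rm orb}(X)$ is finite. A generic $\C^*$-orbit has monodromy of finite order. So the monodromy group $G$ is finite. The corresponding cover of $M\setminus0$ is a manifold, because the local groups act faithfully on tangent spaces. The developing map on it is \'etale and homogeneous of positive degree, hence proper. It is therefore an isomorphism onto the simply connected space $V\setminus0$.

Thus $M=V/G$, and $\bn$ comes from the trivial connection on $V$. The group $G$ is generated by the $n$ reflections $s_i$, and it is irreducible because the diagram is connected. Its largest degree is $1/r$. This is the definition of the natural Saito structure in \cite[\S6]{KoMiSh}.

(2) Here $n\ge3$, and the real Chern classes of $X$ vanish. So Yau's Ricci-flat metric on $X$ is flat, and we take $\Gamma=\pi_1^{\rm orb}(X)$.

(3) Again $n\ge3$. The projective structure gives $2n\,c_2=(n-1)c_1^2$. So the K\"ahler--Einstein metric of $X$ has constant holomorphic sectional curvature, and $X$ is a compact ball quotient. A compact manifold covered by a ball of dimension at least $2$ has only one flat holomorphic projective structure \cite{MY,Klingler}. We apply this to a finite manifold cover of $X$.
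\end{proof}

Conversely, let $G$ be a duality group with irreducible discriminant, largest degree $h$ and mirrors of order $p$. Its trivial connection has $r=1/h$ and $\mu=1-1/p$. So $\bar w>\frac12$, and its natural Saito structure is spherical.

\begin{lemma}\label{gap}
For each $N$ there is $\epsilon_N>0$ such that no admissible structure of dimension at most $N$ has $-\epsilon_N<\alpha_1<0$.
\end{lemma}
\begin{proof}
We claim that the log canonical threshold of $\Delta$ is $\bar w=\alpha_1+\frac12$. By induction and Proposition \ref{interlace}, $|\Delta|^{-2b}$ is locally integrable on $M\setminus0$ for $b\le\bar w$. By homogeneity, it is integrable near $0$ exactly when $b<\bar w$.

Log canonical thresholds on smooth varieties of bounded dimension satisfy the ascending chain condition \cite{dFEM}. So they do not accumulate at $\frac12$ from below.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}
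We first bound the dimension of the minimal structures, and then that of all non-spherical ones.

\begin{lemma}\label{core}
A minimal structure has dimension less than $100$.
\end{lemma}
\begin{proof}
Suppose $n\ge100$, and take $\mu=\frac12$. By \eqref{chi} and \eqref{width}, $\det A=\prod2\sin(\pi\alpha_j)$. This is at most $0$, because $-\frac12<\alpha_1\le0<\alpha_2$ and $\alpha_n<1$.

By \cite{ST}, a spherical slice of dimension $k\ge9$ has type $A_k$, $B_k$ or $G(m,m,k)$. The corresponding determinants are $k+1$, $2$ and $4\sin^2(\pi/m)$. Each of these types has a slice $A_{k-1}$. So some diagram of $M$ consists of a path $1,\dots,n-2$ with labels $3$ and two more vertices. By Lemma \ref{diagrams}(1), each of the two is adjacent to at most six vertices of the path. So the path contains a segment of $l\ge4$ consecutive interior vertices that have no neighbours off the path. Normalize the entries along the path to $-1$.

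Let $D(k)$ be the determinant obtained when this segment is replaced by one with $k$ vertices. The corner entries of the inverse Cartan matrix of $A_k$ form the matrix
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix}-\frac1{k+1}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
The second matrix has rank one. By the Schur complement formula, $D(k)$ is therefore an affine function of $k$.

A Hurwitz move followed by a deletion replaces $v_i,v_{i+1}$ by $v_i+v_{i+1}$. So $D(l-1)$, $D(l-2)$, $D(l-3)$ are the determinants of three nested spherical slices. If the middle one has type $A$, so does the smallest, and $D$ has slope $1$. Otherwise the two larger ones lie in the same series $B_\bullet$ or $G(m,m,\bullet)$, and $D$ has slope $0$. In both cases $\det A=D(l)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{longpath}
If $M$ is admissible, $k\ge3$ and $n>21^{2^k}$, then $\alpha_1>-1/(k+1)$.
\end{lemma}
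\begin{proof}
Fix a generic value of $\Lambda$ and a system of paths. Each point of the fibre then has a diagram. The map $\Lambda$ ramifies to order $m$ along $K_m$. Comparing the degree of the norm of $K_m$ with $n(n-1)$, we see that a given pair has label $m$ in a proportion $m\nu_m/n(n-1)$ of these diagrams. By \eqref{degrees}, the average number of edges is
\[
\tfrac12\sum_{m\ge3}m\nu_m\le\tfrac32\sum(m-2)\nu_m<3n .
\]

Take a diagram with fewer than $3n$ edges. Let $b_j$ be the number of vertices at distance at most $j$ from a fixed vertex. By Lemma \ref{diagrams}(1), no vertex has four pairwise non-adjacent neighbours. So an independent set in the ball of radius $j+1$ has at most $3b_j$ elements. Tur\'an's theorem gives $b_{j+1}^2/(3b_j)\le7n$. Hence $b_k\le(21n)^{1-2^{-k}}<n$.

So there is an induced path with $k+2$ vertices. It is a finite Coxeter diagram, so it contains a path of type $A_k$. By \eqref{charpoly} and \eqref{chi}, that slice has spectral numbers $j/(k+1)$. Hence $\alpha_1+1>\alpha_n\ge k/(k+1)$.
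\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Delta$ be irreducible. By Propositions \ref{unitary} and \ref{geom}, we must show that only finitely many such $M$ have $\alpha_1\le0$.

\emph{The dimension is bounded.} Such an $M$ has a minimal slice. If $n\ge100$, enlarge it by one vertex. The resulting slice has dimension at most $100$, and its smallest spectral number is negative by the strict inequality in Proposition \ref{interlace}. So $\alpha_1\le-\epsilon_{100}$. Lemma \ref{longpath} now gives a bound $n\le N$.

\emph{The labels are bounded.} A label $m$ gives $\alpha_1+1>\alpha_n\ge1-\frac1m$. If $\alpha_1<0$, it follows that $m<1/\epsilon_N$. If $\alpha_1=0$, the group $\Gamma$ contains a dihedral group of order $2m$. Finite subgroups of crystallographic groups of bounded dimension have bounded order.

By Lemma \ref{diagrams}(2), \eqref{charpoly} and \eqref{chi}, there are now finitely many possibilities for the spectral numbers of $M$ and of all its slices. Fix the weights and a rational $\mu$ in the window. By \eqref{chi} and Lemma \ref{minors}, there are finitely many possibilities for the tuple $(s_i)$.

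\emph{The tuple determines the structure.} Suppose that two structures with the same weights have conjugate tuples over the same value of $\Lambda$. Then this also holds over nearby values. The two systems \eqref{okubo} have the same poles and the same non-resonant exponents. So they are conjugate by a constant matrix. This matrix conjugates each residue $(W-r)P_i$, hence $W$, and hence each $P_i$. It also respects the eigenline $\C e$ of $W$. So the functions $W^i_j(u)$ agree, and \eqref{christoffel} applies.

The last assertion of the theorem follows from \cite{ST}.
\end{proof}

\section{The exceptional structures}\label{sec:ex}
We construct $X_4,\dots,X_7$ and check that their analytic spectra are normal. All four have $\bar w\le\frac12$, so none of them comes from a duality group.

\subsection{The structures $X_4$ and $X_5$}
Let $n=4$ or $5$. The integrals $\int_{u_i}^{u_j}\prod_{k=1}^n(x-u_k)^{-1/6}dx$ span a space with a basis $t^2,\dots,t^n$. They are translation invariant and homogeneous of degree $1-\frac n6$. Together with $t^1=\frac1n\sum u_i$, they satisfy
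\begin{equation}\label{epd}
(u_i-u_j)\,\partial_{u_i}\partial_{u_j}t=\tfrac16(\partial_{u_i}t-\partial_{u_j}t).
\end{equation}
These are elliptic cases of Deligne--Mostow theory \cite{Looijenga,CHL}. The map $(t^2,\dots,t^n)$ identifies the space of monic polynomials of degree $n$ with root sum zero with $V/G$. Here $G=G_{25}$ or $G_{32}$, and the mirrors have order $3$ and lie over the discriminant.

On $M=\C\times V$, let $\nabla$ be the trivial connection and declare the $\partial_{u_i}$ to be orthogonal idempotents. By \eqref{epd}, $\nabla_{\partial_{u_i}}\partial_{u_j}$ is a multiple of $\partial_{u_i}-\partial_{u_j}$ for $i\ne j$. Together with $\nabla e=0$, this gives the symmetry of $\nabla*$.

At a generic point of a mirror, $(u_i-u_j)^{2/3}$ is a coordinate. There the multiplication is that of $A_2\times A_1^{n-2}$. So it is holomorphic on $M$, and polynomial by homogeneity. The analytic spectrum is Cohen--Macaulay and smooth in codimension one, hence normal. This defines $X_n$.

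\subsection{The structures $X_6$ and $X_7$}
Let $F=y^3+yzQ+S$, where $y,z,v$ are auxiliary variables. For $X_7$ take
\[
Q=q_0+q_1z^3+q_2z^6,\qquad S=b_0+b_1z^3+b_2z^6+b_3z^9+z^{12}.
\]
For $X_6$ take
\[
Q=q_0+q_1v,\qquad S=b_0+(b_1+b_2v)z^3+b_3v+v^3+z^6 .
\]
If $F$ has weight $1$, the parameters $q_i,b_i$ have the weights listed in Theorem \ref{thmB}. Let $R$ be the polynomial ring they generate.

The Brieskorn lattice is the module of relative top forms over $R[\hbar]$, modulo the image of $\hbar d+dF\wedge$. It is free, and it carries the operators $D_X=\hbar X+X(F)$. The symmetry $(y,z)\mapsto(\zeta_3^{-1}y,\zeta_3z)$ acts on it. Let $\HH$ be the eigenspace containing $\omega_1=z\,dy\,dz$, or $\omega_1=z\,dy\,dz\,dv$ for $X_6$.

At the origin of the parameter space, the corresponding eigenspace of the Jacobian algebra has the basis
\[
z\cdot\{1,z^3,z^6,z^9,yz,yz^4,yz^7\},\quad\text{respectively}\quad z\cdot\{1,z^3,yz\}\cdot\{1,v\}.
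\]
These are the products of $z$ with the derivatives of $F$ with respect to the parameters. So Lemma \ref{graded} gives a positive Saito structure.

Its ring $T$ is the invariant part of the Jacobian algebra of $F$, modulo the annihilator of $z$. For generic parameters, the critical points with $z=0$ are nondegenerate. As $T$ is free over $R$, it is therefore the ring generated by the invariant polynomials on the part $z\ne0$ of the critical locus.

The equations $F_y=F_z=0$ read $3y^2+zQ=0$ and $yQ+z^2S'=0$. Here $S'$ is an invariant polynomial equal to $3b_1$ plus terms not involving $q_0$ or $b_1$. Use $Q,S'$ as generators in place of $q_0,b_1$. For $X_6$, eliminate $b_3$ by $F_v=0$. With $\rho=y/z^2$ we get
\[
(z^3,\ yz,\ -Q/3,\ S'/3)=z^3(1,\rho,\rho^2,\rho^3),\qquad y^3=-yzQ/3 .
\]
So $L$ is the product of $\C^{n-2}$ with the cone over the twisted cubic, and it is normal.

\section{The case of a normal analytic spectrum}\label{sec:B}
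Suppose that $L$ is connected and normal. Then $T$ is a domain, so the characteristic polynomial of $U$ is irreducible, and so is $\Delta$. Hence $M$ is admissible. Over a generic point of $K_m$, the space $L$ is locally the product of the curve $y^2=t^{m-2}$ with a smooth space. So normality means that all labels are at most $3$.

In this section we classify the admissible structures with all labels at most $3$. This class is closed under taking slices. Its members have irreducible discriminant, because eigenvalues joined by the label $3$ are exchanged by monodromy. We take $\mu=\frac12$ and put $x_j=6\alpha_j-3=6(\bar w-w_j)$.

\subsection{The variance formula}
\begin{lemma}\label{variance}
We have $\sum x_j=0$ and $\sum x_j^2=-nx_1$. The multiset of the numbers $\ee(x_j/6)$ is stable under Galois conjugation over $\mathbb Q(\zeta_3)$.
\end{lemma}
\begin{proof}
The last statement follows from Lemma \ref{diagrams}(2), \eqref{charpoly} and \eqref{chi}. For the quadratic identity, consider the form
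\[
\tau=\sum_{i<j}W^i_jW^j_i\,d\log(u_i-u_j).
\]
Near a generic point of $K_m$, where $u_1=u_2$, the projector $P=P_1+P_2$ is holomorphic. For $k\ge3$, the terms $(1,k)$ and $(2,k)$ add up to the holomorphic form
\[
X\mapsto\mathrm{tr}\big(P_kW(U-u_k)^{-1}P\,(X*-X(u_k))\,W\big).
\]
The function $W^1_2W^2_1=\bar w^2-\det(PWP|_{\mathrm{im}P})$ is holomorphic. By Proposition \ref{slices} it equals $(\frac12-\frac1m)^2$ on $K_m$. So $\tau-\frac1{24}d\log K_3$ is holomorphic on $M$. It is homogeneous of degree $0$, so it vanishes. Evaluating on $E$ and using \eqref{degrees} gives
\[
\tfrac12\sum(w_j-\bar w)^2=\nu_3/24=n(1-\bar w)/12.\qedhere
\]
\end{proof}

\subsection{The minimal structures}
A balanced structure with weights $(1,w,\dots,w)$, $w<1$, is determined by $n$ and $w$. Indeed $W=w+(1-w)\,e\otimes dt^1$. So $W^i_i=\bar w$ gives $\partial t^1/\partial u_i=1/n$, and then $W^i_j=(1-w)/n$ for $i\ne j$. In particular, $X_4$ and $X_5$ are determined by their weights.

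\begin{proposition}\label{minimal}
The minimal structures with labels at most $3$ are $X_4$, $X_6$ and $X_7$.
\end{proposition}
\begin{proof}
Suppose first that $\alpha_1<0$. Then $\det A<0$, so the $v_i$ form a basis. By Lemma \ref{diagrams}(2), the monodromy is defined over $\Z[\zeta_3]$ and preserves a nondegenerate Hermitian form over that ring. By Proposition \ref{geom}(3), this form has signature $(n-1,1)$ and its integral unitary group is cocompact. But an indefinite Hermitian form of rank $n\ge3$ over $\mathbb Q(\zeta_3)$ is isotropic, by Meyer's theorem. This contradicts Godement's compactness criterion.

So $\alpha_1=0$. Let $G$ be the linear part of $\Gamma$. It is irreducible, because the diagram is connected. Two non-parallel mirrors lying over $\Delta$ meet in codimension two, so the product of their reflections has order at most $3$. Every reflection of $G$ is conjugate to the linear part of a generator. By \cite{ST}, $G$ has type $A$, $D$, $E$, $G(3,3,n-1)$, $G_{33}$ or $G_{34}$.

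The loop $c$ is freely homotopic to a circle in the $t^1$-axis. So its image in $G$, or the inverse of that image, has the eigenvalues $\ee(-w_j)=\ee(\alpha_j)$ for $j\ge2$. Here $0<\alpha_j<1$. Lemma \ref{variance} gives
\[
\sum_{j\ge2}x_j=3,\qquad\sum_{j\ge2}(x_j^2-3)=-6 .
\]
The first equation excludes real groups.

Let $G=G(3,3,n-1)$. The permutation underlying $c$ is a product of $n$ transpositions generating $\mathfrak S_{n-1}$. By the Riemann--Hurwitz formula it has at most three cycles. A cycle of length $l$ contributes $\pm1$ to the first sum and $-2/l$ to the second. So there are three cycles of length $1$. Then $x=(-3,1,1,1)$ and $M=X_4$.

It follows that $X_6$ and $X_7$, which have $\alpha_1=0$, have linear parts $G_{33}$ and $G_{34}$. Let $M$ be any structure with one of these linear parts, and let $M'$ be the corresponding $X_n$. By Popov's classification \cite{Popov}, there is only one crystallographic reflection group with this linear part. So the projectivizations of $M$ and $M'$ are isomorphic orbifolds.

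The group $\C^*$ acts freely in codimension one on $M'$. So the branch divisor of this orbifold is irreducible, and $\C^*$ acts freely in codimension one on $M$ as well. Thus $M$ and $M'$ are both the spectrum of the Cox ring of the same weighted projective space. This identifies $E$ and $\Delta$. It identifies $e$ up to a scalar, which the $\C^*$-action absorbs. So it identifies the $u_i$ and the multiplications.

The two dual connections differ by an invariant holomorphic symmetric tensor that vanishes on $E$. This tensor induces a $\Gamma$-invariant section of $S^2T^*\otimes T$ on $\C^{n-1}$. The section is constant, and it vanishes because $-1\in G$. So the difference is $E$ times a $G$-invariant quadratic form. This vanishes too, because $G$ is not real. Hence $M\cong M'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The following lemma is a finite computation, given in Appendix \ref{appB}.

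\begin{lemma}\label{extend}
Let $M$ be admissible of dimension $n$, with labels at most $3$. If $M$ has a slice $X_{n-1}$, where $5\le n\le8$, then $M=X_5$.
\end{lemma}

Suppose that $M$ is spherical. By Proposition \ref{geom} it comes from a duality group whose parabolic subgroups of rank two have type $A_1^2$ or $A_2$. By \cite{ST}, these are the groups listed in the theorem. Conversely, their labels are at most $3$, so their analytic spectra are normal.

Otherwise $M$ is reached from a minimal slice by adding one vertex at a time. By Proposition \ref{minimal} and Lemma \ref{extend}, it is one of $X_4,\dots,X_7$. These exist by \S\ref{sec:ex}. \qed

\begin{remark}
The proof identifies the crystallographic quotients for $G_{33}$ and $G_{34}$ with $\mathbb P(1,1,3,3,4,6)$ and $\mathbb P(1,3,4,6,7,9,12)$. That such quotients are weighted projective spaces is a theorem of Rains \cite{Rains}. He asks whether the one for $G_{34}$ is a natural moduli space. Here it appears as the space of $\Z/3$-invariant deformations of positive weight of the curve $y^3+z^{12}=0$, modulo scaling.
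\end{remark}

\appendix
\section{Proofs of Lemma \ref{graded} and Proposition \ref{slices}}\label{appA}

\subsection{Proof of Lemma \ref{graded}}
Complete $\omega_1$ to a basis $\omega_j$ of degrees $1-w_j$. The $(i,j)$ entry of the matrix of $D$ is a one-form of degree $1+w_i-w_j<2$. So $D=\hbar d+C+\hbar\Theta$, with $C$ and $\Theta$ independent of $\hbar$. The connection $d+\Theta$ is flat, and $\Theta_{ij}=0$ unless $w_i>w_j$. A homogeneous unipotent change of basis fixing $\omega_1$ therefore makes $\Theta=0$. Then $dC=0$ and $C\wedge C=0$.

Write $C\omega_1=\sum dt^i\,\omega_i$. The $t^i$ are homogeneous coordinates of weights $w_i$. Identify $\omega_i$ with $\partial_{t^i}$, and put $X*Y=C_XY=C_XC_Y\omega_1$. This product is commutative and associative, with unit $\partial_{t^1}$. The symmetry of $\nabla*$ is the equation $dC=0$. The conditions on $E$ follow from homogeneity. \qed

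\subsection{Proof of Proposition \ref{slices}}
The decomposition of $T_xM$ into local algebras extends to a product decomposition of the germ of $(M,*,E)$ \cite[Theorem 2.11]{Hertling}. Fix a factor $M'$. After translating along $e$, we may assume that its eigenvalue is $u=0$.

The map $\Lambda'$ is finite, and it sends $E'$ to a linear vector field with positive integer weights. So $E'$ vanishes at $x$, and a multiple of it generates a contracting $\C^*$-action. In homogeneous coordinates the multiplication of $M'$ is polynomial. As in \S\ref{sec:prelim}, the weights satisfy $1=w'_1>w'_2\ge\cdots>0$. Since this applies to every factor, $U(x)$ is semisimple.

On formal vector fields at $x$ with coefficients in $\C[[\hbar]]$, put
\[
D_X=\hbar\nabla_X+X*,\qquad \Gr=\hbar\partial_\hbar+\mathrm{Lie}_E+1 .
\]
Then $[\Gr,D_X]=D_{X+[E,X]}$, and
\begin{equation}\label{R}
\Gr-\hbar^{-1}D_E=\hbar\partial_\hbar+1-W-\hbar^{-1}U .
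\end{equation}
By formal block diagonalization (see \cite{DH}), the projector onto $TM'$ lifts uniquely to a projector commuting with all $D_X$. By uniqueness, it also commutes with $\Gr$. Let $\HH'$ be the restriction of its image to $M'$.

Multiplication by $E-E'$ vanishes on $TM'$. So $\Gr'=\Gr-\hbar^{-1}D_{E-E'}$ acts on $\HH'$, as a derivation over $\hbar\partial_\hbar+E'$. At $x$ it is the operator \eqref{R}. Hence $W$ maps $T_xM'$ into $T_xM'+\mathrm{im}\,U(x)$, which gives the block diagonal form. Moreover $\Gr'$ acts on $T_xM'$ as $1$ minus the block of $W$.

By the commutation rule, this action is the grading of the local algebra $T_xM'$ plus multiplication by an element. So the block of $W$ has eigenvalues $w'_j+\kappa$ for some constant $\kappa$. Grade $\HH'$ by the semisimple part of $\Gr'+\kappa$. The homogeneous elements span a module satisfying the hypotheses of Lemma \ref{graded}. This gives a positive Saito structure on $M'$ with the given multiplication.

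The nilpotent part of $\Gr'$ commutes with $D$ and with the grading. Modulo $\hbar$ it is multiplication by an element of degree $0$ that is nilpotent at $x$. So it vanishes modulo $\hbar$.

Finally, split $\HH'$ into summands of rank one at the generic point of $M'$. On the $i$-th summand, \eqref{R} acts as $\hbar\partial_\hbar-u_i/\hbar+1-W^i_i+O(\hbar)$. The constant term does not depend on the generator. Computing it in both Saito structures gives $(W')^i_i=\bar w-\kappa$ for all $i$. So $M'$ is balanced and $\kappa=\bar w-\bar w'$. \qed

\section{Proof of Lemma \ref{extend}}\label{appB}
We use Lemma \ref{variance}, Proposition \ref{interlace} and the inequality $x_n<x_1+6$. The values of $x$ for $X_4,\dots,X_7$ are
\begin{gather*}
(-3,1,1,1),\qquad(-4,1,1,1,1),\qquad(-3,-1,0,0,2,2),\\
(-3,-\tfrac32,-\tfrac12,0,1,\tfrac32,\tfrac52).
\end{gather*}
Modulo $6$, the Galois orbit of a number $x$ with denominator $q$ consists of those numbers $x+6k/q$ that have denominator $q$. For $q=1,\dots,7$ it has $1,2,3,4,4,6,6$ elements. For $q=8,10$ it has $8$ elements, and otherwise it has more. In the first three cases below, $q$ is the denominator of $x_1$.

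\subsection{The slice $X_4$}
Here $x=(x_1,x_2,1,1,x_5)$, with $-5<x_1<-3$ and $x_1+x_2+x_5=-2$.
\begin{itemize}
\item If $q=3$, then $3x_1+6=-2$, which is out of range.
\item If $q=2$, the other two numbers are $x_1+3$ and $-5-2x_1$. The quadratic identity becomes $6x_1^2+31x_1+36=0$, which has no rational root.
\item If $q=1$, then $x_1=-4$ and $x_2+x_5=x_2^2+x_5^2=2$. So $M=X_5$.
\end{itemize}

\subsection{The slice $X_5$}
Here $x=(x_1,x_2,1,1,1,x_6)$, with $-5<x_1<-4$ and $x_1+x_2+x_6=-3$. If $q=3$, then $x_1=-3$, which is out of range. If $q=2$, the three numbers are $-\frac92,-\frac32,3$, which violates $x_6<x_1+6$.

\subsection{The slice $X_6$}
Here $x=(x_1,x_2,x_3,0,x_5,2,x_7)$, with $-4<x_1<-3$ and $2\le x_7<x_1+6$. The five unknowns have sum $-2$, and their squares have sum $-7x_1-4$. So $2\le q\le5$, and the orbit of $x_1$ does not contain $x_7$.
\begin{itemize}
\item If $q=2$, the three remaining numbers have sum $2$, and their squares have sum $8$. Either $x_7=2$, and the other two are $\pm\sqrt2$; or $x_7=\frac73$, whose orbit has sum $1$.
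\item If $x_1=-\frac{10}3$ or $-\frac{11}3$, the two remaining numbers are $1\pm\sqrt2$ or $\frac32\pm\sqrt{5/12}$.
\item If $q=4$ or $5$, then $x_7=2$, and the orbit of $x_1$ has sum $-4$. This forces $x_1=-\frac{13}4$ or $-\frac{17}5$. The squares of the orbit then have sum $\frac{61}4$ or $\frac{92}5$, while the required values are $\frac{59}4$ and $\frac{79}5$.
\end{itemize}
All these cases are impossible.

\subsection{The slice $X_7$}
Put $\xi=x_1+6$, so that $\frac52\le x_8<\xi<3$. The eight numbers $\xi,x_2,\dots,x_8$ lie in $[-3,3)$. They have sum $6$, and their squares have sum $4\xi+12$.

The numbers $\xi$ and $x_8$ differ by less than $\frac12$, so they lie in different orbits. Each of these orbits has at least two elements. An orbit of size $6$ that meets $[\frac52,3)$ has sum $0$ or $2$. The other orbit would then be $\{\frac52,-\frac12\}$, and the total would be less than $6$. So both orbits appear in the following table.
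\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|c|c|}\hline
\text{largest element}&\frac52&\frac{13}5&\frac83&\frac{11}4&\frac{14}5\\\hline
\text{size}&2&4&3&4&4\\\hline
\text{sum}&2&2&2&2&4\\\hline
\text{sum of squares}&\frac{13}2&\frac{68}5&\frac{28}3&\frac{49}4&\frac{56}5\\\hline
\end{array}
\]
For $\xi=\frac{13}5,\frac83,\frac{11}4,\frac{14}5$, the squares of the numbers outside the orbit of $\xi$ must have sum $\frac{44}5,\frac{40}3,\frac{43}4,12$. For any orbit with denominator at most $5$, the sum of squares has exactly that denominator.
\begin{itemize}
\item If $\xi=\frac{13}5$ or $\frac{11}4$, the four remaining numbers form one orbit with the same denominator as $\xi$. The table has no such orbit with a smaller largest element.
\item If $\xi=\frac83$, the five remaining numbers consist of an orbit with denominator $3$ and $\{\frac52,-\frac12\}$. Their sum of squares then has even denominator.
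\item If $\xi=\frac{14}5$, the four remaining numbers form two orbits with denominator $2$. These must be $\{\frac52,-\frac12\}$ and $\{\frac32,-\frac32\}$, whose squares have sum $11$.
\end{itemize}
Each case is a contradiction. \qed

\end{document}
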